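\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Higher displays from Nygaard complexes by counting generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be smooth and projective over a local ring $R$ in which $p$ is nilpotent. Under freeness and degeneration assumptions, Gregory and Langer proved that the Nygaard complexes define a higher display on $H^n_{\cris}(X/W(R))$ for $n<p$, and that this display agrees with the one coming from a window. We give a short proof, which also produces the display for proper $X$ and for all $n$. Taken together, the Nygaard complexes form a complex of graded modules whose reduction to $R$ computes Hodge cohomology. This bounds the number of generators of their cohomology, and the rank of crystalline cohomology leaves no room for relations. The same method applies to relative displays.
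\end{abstract}

\section{Introduction}

Let $R$ be a local ring in which $p$ is nilpotent. Higher displays over $R$ were introduced by Langer and Zink \cite{LZ07} in order to record the divisibility of Frobenius on crystalline cohomology when $W(R)$ has $p$-torsion. They work with a smooth projective $R$-scheme $X$ that has a compatible system of smooth liftings $X_m/W_m(R)$ such that
\begin{itemize}
\item[(A1)] all $H^j(X_m,\Omega^i_{X_m/W_m(R)})$ are finite free $W_m(R)$-modules;
\item[(A2)] the Hodge--de Rham spectral sequence of $X_m/W_m(R)$ degenerates at $E_1$.
\end{itemize}
We use the same names for these conditions over other local base rings. Under (A1), Hodge cohomology commutes with base change, and the two conditions together are stable under base change. Since $H^n_{\cris}(X/W_m(R))=H^n_{\dR}(X_m/W_m(R))$, they imply the following condition, which does not mention liftings:
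\begin{itemize}
\item[(A)] All $H^j(X,\Omega^i_{X/R})$ are finite free $R$-modules. For all $m$ and $n$, the $W_m(R)$-module $H^n_{\cris}(X/W_m(R))$ is free of rank $b_n:=\sum_i\operatorname{rk}H^{n-i}(X,\Omega^i_{X/R})$.
\end{itemize}

Let $W\Omega^\bullet=W\Omega^\bullet_{X/R}$ be the relative de Rham--Witt complex of \cite{LZ04}, and put $I_R=VW(R)$. The $r$-th Nygaard complex $\cN^r=\cN^rW\Omega^\bullet_{X/R}$ is
\[
(W\Omega^0)_{[F]}\xrightarrow{d}\cdots\xrightarrow{d}(W\Omega^{r-1})_{[F]}\xrightarrow{dV}W\Omega^r\xrightarrow{d}W\Omega^{r+1}\xrightarrow{d}\cdots,
\]
where $[F]$ means that $W(R)$ acts through $F$. There are three families of maps, given on a section $\omega$ of degree $i$ by
\begin{equation}\label{maps}
\begin{array}{l|ccc}
 & i<r & i=r & i>r\\ \hline
\hat\iota_r:\cN^{r+1}\to\cN^r & p\omega & V\omega & \omega\\
\hat\alpha_r:I_R\otimes\cN^r\to\cN^{r+1}\ \ (\text{on }V\xi\otimes\omega) & \xi\omega & \xi F\omega & V\xi\cdot\omega\\
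\hat F_r:\cN^r\to W\Omega^\bullet & \omega & F\omega & p^{i-r}F\omega
\end{array}
\end{equation}
Put $P_r=\HH^n(X,\cN^r)$, so that $P_0=H^n_{\cris}(X/W(R))$. Langer and Zink conjectured (\cite{LZ07}, Conj.~5.8) that these modules and maps form a display (Appendix, Def.~\ref{display}). Gregory and Langer proved this for $n<p$ and compared the result with the display of a window (\cite{GL}, Thm.~1.1). The purpose of this note is to give a simpler proof of their theorem, in the following stronger form.

\begin{Theorem}\label{main}
Let $R$ be a local ring in which $p$ is nilpotent. Let $X$ be a smooth proper $R$-scheme satisfying (A), for instance one with liftings satisfying (A1) and (A2).

(a) For every $n\geq0$, the data $(P_r,\hat\iota_r,\hat\alpha_r,\hat F_r)_{r\geq0}$ are a display $\cP_R$ on $H^n_{\cris}(X/W(R))$.

(b) Let $A\to R$ be a frame, and let $\cY$ be a smooth projective $p$-adic formal lifting of $X$ to $A$ whose reductions modulo all powers of $p$ satisfy (A1) and (A2). For $n<p$, the base change to $W(R)$ of the window on $H^n_{\cris}(X/A)$ (Appendix, Def.~\ref{window}) is isomorphic to $\cP_R$.
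\end{Theorem}

\begin{Remark*}
For reduced $R$ and $n<p$, the conjecture was settled in (\cite{LZ07}, Thm.~5.7). The only earlier proof for general $R$ that we know of is the one in \cite{GL}. It rests on Langer's comparison of $\cN^r$ with a filtered de Rham complex of the liftings (\cite{Lan18}, Thm.~0.2), which is constructed for $r<p$ from divided power envelopes and simplicial gluing. The invertibility of the divided Frobenius is then reduced to a perfect field and deduced from theorems of Fontaine and Kato. Part (b) is obtained from a second, relative comparison theorem.

None of these steps occurs below. We use only the evident map $\cN^r\to\Omega^r_{X/R}[-r]$. It is defined globally and for all $r$, so nothing has to be glued. A single count of generators gives both the normal decomposition and the invertibility of the divided Frobenius. Part (b) follows by applying (a) to $\cY$ and dividing by $p$ in $W(A)$.
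\end{Remark*}

The method also applies to the relative displays of (\cite{GL}, Thm.~1.2). Let $S\to R$ be a surjection, with $p$ nilpotent in $S$, whose kernel $\fa$ has nilpotent divided powers. Let $(\fa_j)_{j\geq1}$ be either of the two filtrations $(\fa^j)$ and $(\fa^{[j]})$, and let $\tilde\fa_j\subset W(S)$ be the corresponding logarithmic Teichm\"uller ideals (Appendix, Def.~\ref{log}). For a smooth proper lifting $X_S$ of $X$, the complex $\cN^r_{rel}$ is obtained from $\cN^rW\Omega^\bullet_{X_S/S}$ by adding a summand $\tilde\fa_{r-i}W\Omega^i_{X_S/S}$ in each degree $i<r$. On the new summands the differential is $d$, the map $\hat\iota_r$ is the inclusion, and $\hat F_r$ is zero. The map $\hat\alpha_r$ extends to $\ker(W(S)\to R)$; see \S\ref{sec:rel}. Write $\cP_{S/R}$ for the resulting structure on the modules $\HH^n(X_S,\cN^r_{rel})$.

\begin{Theorem}\label{relative}
(a) If $X_S$ satisfies (A), then $\cP_{S/R}$ is a display over the relative Witt frame $\mathcal W_{S/R}$, namely the base change of $\cP_S$.

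(b) Let $R$ be artinian with perfect residue field $k$. Suppose that $X\otimes_Rk$ has a versal formal deformation over a power series ring over $W(k)$, satisfying (A1) and (A2) modulo every power of the maximal ideal. Take $\fa_j=\fa^{[j]}$. Then, for any two liftings of $X$ to $S$, the identity of $H^n_{\cris}(X/W(S))$ extends uniquely to an isomorphism of their relative displays. The $\cP_{S/R}$ form a crystal.
\end{Theorem}

The relative complexes in \cite{GL} are written with ordinary powers, whereas the crystalline filtration involves divided powers. The two can differ even for $j<p$, because $\gamma_p(a)$ need not lie in $\fa^2$. Part (a) holds for both. Our proof of (b) covers ordinary powers when $\fa^j=\fa^{[j]}$ for $j\leq n$, and we make no claim about them otherwise. This distinction plays no role in Theorem~\ref{main}.

\begin{Remark*}
Several ideas used here are due to others. The description of displays as modules over a graded ring is Lau's \cite{Lau21}, and Lemma~\ref{nakayama} is a variant of his Nakayama lemma for finitely generated modules. The presentation of that ring by pairs of Witt vectors is taken from Drinfeld (\cite{Dri25}, \S4.1). The local computation in Theorem~\ref{hodge}, including the passage to \'etale algebras, follows the method of (\cite{LZ04}, Thm.~3.5) and (\cite{LZ07}, \S4). Over a perfect field, Theorem~\ref{main}(a) is a form of the theorem of Mazur and Ogus (\cite{BO78}, \S8), and our argument is related to its treatment by Nygaard \cite{Nyg81} and by gauges \cite{FJ21}, \cite{Bha22}. The use of a divided power neighbourhood of the diagonal for Theorem~\ref{relative}(b) comes from \cite{GL}, where it is attributed to \cite{Lau14}.
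\end{Remark*}

We take the basic formalism of crystalline cohomology \cite{BO78} as known. The Appendix contains the definitions, and states the facts (W1)--(W4) from \cite{LZ04} on which the proofs rely. Theorem~\ref{main} does not depend on \S\ref{sec:rel} or \S\ref{sec:crystal}.

\section{Proof of the theorems}

We first assemble the Nygaard complexes into one graded object. Fix a level $m$ with $2\leq m\leq\infty$, where $W_\infty=W_{\infty-1}=W$. For $r\in\ZZ$, let $\cN^r\subset W_m\Omega^\bullet\times W_{m-1}\Omega^\bullet$ consist in degree $i$ of the pairs
\begin{equation}\label{pairs}
(x,\;p^{i-r}Fx)\quad\text{if }i\geq r,\qquad\qquad (p^{r-i-1}Vy,\;y)\quad\text{if }i<r.
\end{equation}
This is a subcomplex, because $dF=pFd$, $FdV=d$ and $Vd=p\,dV$. For $m=\infty$ and $r\geq0$, the parameters $x$ and $y$ identify it with the complex $\cN^r$ of the Introduction. Put $\cN=\bigoplus_r\cN^r$. We call $r$ the \emph{grade}, and we write $\tau$ and $\sigma$ for the first and second projections.

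Let $\Lambda=\bigoplus_r\Lambda_r$ be the same object for $X=\operatorname{Spec}R$. Thus
\[
\Lambda_0=\{(\xi,F\xi)\}=W_m(R),\qquad \Lambda_1=\{(V\xi,\xi)\}.
\]
Put $t=(1,p)\in\Lambda_{-1}$ and $u=(V1,1)\in\Lambda_1$. Under componentwise multiplication we have $\Lambda_{-j}=t^j\Lambda_0$ and $\Lambda_{j+1}=u^j\Lambda_1$ for $j\geq0$. By $FV=p$ and the projection formula, multiplication by $\Lambda_0$, $t$ and $\Lambda_1$ maps $\cN^r$ into $\cN^r$, $\cN^{r-1}$ and $\cN^{r+1}$ respectively. Hence $\Lambda$ is a graded ring and $\cN$ is a complex of graded $\Lambda$-modules. Comparing with \eqref{maps}, we find
\begin{equation}\label{dictionary}
\hat\iota_r(z)=tz,\qquad \hat\alpha_r(V\xi\otimes z)=(V\xi,\xi)z,\qquad \hat F_r(z)=\sigma(z).
\end{equation}
The two ends of the grading can be read off from \eqref{pairs}:
\begin{equation}\label{ends}
\begin{aligned}
&\tau:\cN^r\xrightarrow{\sim}W_m\Omega^\bullet, && t:\cN^r\xrightarrow{\sim}\cN^{r-1} &&\text{for }r\leq0,\\
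&\sigma:\cN^r\xrightarrow{\sim}W_{m-1}\Omega^\bullet, && u:\cN^r\xrightarrow{\sim}\cN^{r+1} &&\text{for }r>\dim X/R.
\end{aligned}
\end{equation}

Since $t\Lambda_1=VW_{m-1}(R)\subset\Lambda_0$, the quotient of $\Lambda$ by the ideal generated by $t$ and $\Lambda_1$ is $R$, placed in grade $0$. Let $\cH=\bigoplus_r\Omega^r_{X/R}[-r]$, with zero differential and with the $r$-th summand in grade $r$. Define
\[
h:\cN\longrightarrow\cH
\]
by sending a pair $(x,Fx)$ of grade $r$ and degree $r$ to the image of $x$ in $\Omega^r_{X/R}$, and by zero when grade and degree differ. The images of $V$ and $dV$ vanish in $\Omega^r_{X/R}$. So $h$ is a map of complexes that kills $t\cN$ and $\Lambda_1\cN$, and it is therefore $\Lambda$-linear.

Choose a finite cover of $X$ by affine opens that are \'etale over affine spaces, and let $C(-)$ denote the total alternating \v Cech complex. The complexes $C(\cN)$ and $C(\cH)$ are bounded, and in each grade they compute hypercohomology.

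\begin{Theorem}\label{hodge}
For $m<\infty$, the map $h$ induces a quasi-isomorphism $R\otimes^L_\Lambda C(\cN)\to C(\cH)$.
\end{Theorem}

\begin{proof}
Let $K\to R$ be a graded free resolution over $\Lambda$. Filtering by \v Cech degree, it suffices to show that
\begin{equation}\label{local}
K\otimes_\Lambda\cN(B)\longrightarrow\cH(B)
\end{equation}
is a quasi-isomorphism when $B$ is \'etale over $B_0=R[T_1,\dots,T_g]$.

Suppose first that $B=B_0$. By (W3), the complex $\cN(B_0)$ is the direct sum of the subcomplexes of $\Lambda$-modules $\cN(w)$ consisting of the pairs whose entries have weights $w$ and $pw$.

Let $w$ be integral, and let $e$ run through the basis of $W_m\Omega^i(w)$ in (W3)(i). Then the $Fe$ form a basis of $W_{m-1}\Omega^i(pw)$. By \eqref{pairs}, the degree $i$ term of $\cN(w)$ is therefore $\Lambda$-free on the pairs $(e,Fe)$ of grade $i$. The map $h$ sends these pairs to an $R$-basis of $\Omega^i(w)$. So the sum of the $\cN(w)$ with $w$ integral is a bounded complex of free modules, and $h$ identifies its reduction to $R$ with $\cH(B_0)$.

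Let $w$ be non-integral. By (W3)(ii) and (iii), the grade $r$ part of $\cN(w)$ is the direct sum over $i$ of the following two-term complexes in degrees $i$ and $i+1$:
\[
\begin{aligned}
d&:E^i_m(w)\to dE^i_m(w) &&\text{if }i\geq r,\\
dV&:E^i_{m-1}(pw)\to dE^i_m(w) &&\text{if }i=r-1,\\
d&:E^i_{m-1}(pw)\to dE^i_{m-1}(pw) &&\text{if }i<r-1.
\end{aligned}
\]
The same two facts show that these maps are bijective. Thus $\cN(w)$ is acyclic, and so is $K\otimes_\Lambda\cN(w)$. This settles the case $B=B_0$.

For general $B$, choose $c$ with $p^cW_m(R)=0$, and let $a\in W_{m+c}(B)$ act on $\cN(B)$ as multiplication by $(F^ca,F^{c+1}a)$. This action commutes with $\Lambda$. It also commutes with the differential, since $dF^ca=p^cF^cda=0$. Let $a$ act on $\cH(B)$ through the image of $F^ca$ in $B$, so that $h$ is linear. By (W2), the map \eqref{local} for $B$ is the base change of the one for $B_0$ along the flat map $W_{m+c}(B_0)\to W_{m+c}(B)$. Hence it is a quasi-isomorphism.
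\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

\begin{Lemma}\label{nakayama}
Let $m<\infty$. Let $M$ be a graded $\Lambda$-module with $M_r=tM_{r+1}$ for $r\ll0$ and $M_r=\Lambda_1M_{r-1}$ for $r\gg0$. If $R\otimes_\Lambda M=0$, then $M=0$.
\end{Lemma}

\begin{proof}
The ideal $t\Lambda_1=VW_{m-1}(R)$ of $W_m(R)$ is nilpotent, so we may assume that it kills $M$. By hypothesis, $M_r=tM_{r+1}+\Lambda_1M_{r-1}$ for all $r$. If $M_{r-1}=tM_r$, then $\Lambda_1M_{r-1}=0$, and hence $M_r=tM_{r+1}$. By ascending induction, the last two equations hold for all $r$. The first gives $M_r=0$ for $r\gg0$, and the second then gives $M=0$.
\end{proof}

Put $M^n=\bigoplus_r\HH^n(X,\cN^r)$. Call a family $(e_\nu)$ of homogeneous elements of $M^n$ \emph{adapted} if the $h(e_\nu)$ form an $R$-basis of $\bigoplus_iH^{n-i}(X,\Omega^i_{X/R})$. Such a family has $b_n$ members, and their grades $i_\nu$ lie between $0$ and $n$.

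\begin{Proposition}\label{basis}
Assume (A), and let $2\leq m\leq\infty$. Adapted families exist, and every adapted family $(e_\nu)$ is a $\Lambda$-basis of $M^n$. Moreover, $(\tau e_\nu)$ is a basis of $H^n_{\cris}(X/W_m(R))$, and $(\sigma e_\nu)$ is a basis of $H^n_{\cris}(X/W_{m-1}(R))$.
\end{Proposition}

\begin{proof}
Let $m<\infty$. We use descending induction on $n$; for large $n$ all the modules are zero. If $M^j$ is free for all $j>n$, then the Tor spectral sequence and Theorem~\ref{hodge} show that $h$ induces an isomorphism
\[
R\otimes_\Lambda M^n=H^n\bigl(R\otimes^L_\Lambda C(\cN)\bigr)\xrightarrow{\sim}\bigoplus_iH^{n-i}(X,\Omega^i_{X/R}).
\]
So adapted families exist. Let $(e_\nu)$ be one. By \eqref{ends}, Lemma~\ref{nakayama} applies to $M^n/\sum\Lambda e_\nu$, and shows that the $e_\nu$ generate $M^n$.

Again by \eqref{ends}, the $\tau e_\nu$ then generate $\HH^n(X,W_m\Omega^\bullet)$, and the $\sigma e_\nu$ generate $\HH^n(X,W_{m-1}\Omega^\bullet)$. By (W4) and (A), these modules are free of rank $b_n$ over $W_m(R)$ and $W_{m-1}(R)$ respectively. There are $b_n$ generators, so both families are bases.

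Now suppose that $\sum\lambda_\nu e_\nu=0$ with $\lambda_\nu\in\Lambda_{r-i_\nu}$. Applying $\tau$ shows that the first entry of each pair $\lambda_\nu$ vanishes. Applying $\sigma$ shows that the second entry vanishes. Thus $(e_\nu)$ is a basis, and the induction is complete.

The restriction from level $m+1$ to level $m$ commutes with $h$, so it takes an adapted family to an adapted family. It is surjective on $\Lambda$, hence on every $M^n$. It is also surjective on the \v Cech complexes. By the Mittag-Leffler criterion, $M^n$ at level $\infty$ is, grade by grade, the limit of the $M^n$ at finite level, and it contains an adapted family. The remaining assertions pass to the limit.
\end{proof}

Now take $m=\infty$, choose an adapted family, and put $L_i=\bigoplus_{i_\nu=i}W(R)e_\nu$. For $j\geq1$, identify $\Lambda_j$ with $I_R$ by $(p^{j-1}V\xi,\xi)\mapsto V\xi$. For $j\leq0$, identify $\Lambda_j$ with $W(R)$ by $\tau$. Proposition~\ref{basis} gives
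\[
P_r=\bigoplus_i\Lambda_{r-i}\otimes L_i=(I_R\otimes L_0)\oplus\cdots\oplus(I_R\otimes L_{r-1})\oplus L_r\oplus\cdots\oplus L_n.
\]
Put $\Phi_i=\sigma|_{L_i}$. By \eqref{dictionary}, the maps $\hat\iota_r$, $\hat\alpha_r$ and $\hat F_r$ are exactly those attached to $(L_i,\Phi_i)$ in Definition~\ref{display}. Finally, $\bigoplus\Phi_i$ is an $F$-linear isomorphism, because $(\sigma e_\nu)$ is a basis of $P_0$. This proves Theorem~\ref{main}(a). \qed

\medskip
From now on $m=\infty$. We will use that pullback along a map of base rings preserves adapted families whenever both schemes satisfy (A). Indeed, $h$ is functorial and Hodge cohomology commutes with base change.

\subsection{Proof of Theorem \ref{relative}(a)}\label{sec:rel}

Form $\Lambda$, $\cN$, $\cH$ and $M^n$ for $X_S/S$. In terms of pairs, $\cN^r_{rel}$ is the subcomplex of $W\Omega^\bullet\times W\Omega^\bullet$ obtained by adding to $\cN^r$ the pairs $(z,0)$ with $z\in\tilde\fa_{r-i}W\Omega^i$ and $i<r$. Likewise, let $\Lambda_{rel}$ be obtained from $\Lambda$ by adding $(\tilde\fa_j,0)$ in each grade $j\geq1$. Since $F\tilde\fa=0$, the ideal $\tilde\fa$ kills the images of $V$ and $dV$. It follows that $\Lambda_{rel}$ is a graded ring acting componentwise on $\cN_{rel}=\bigoplus_r\cN^r_{rel}$. As in \eqref{dictionary}, the structure maps are multiplication by $t$, multiplication by $(\Lambda_{rel})_1\cong\ker(W(S)\to R)$, and $\sigma$.

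By (W1), the ideal $\tilde\fa$ kills the kernel of $W\Omega^i\to\Omega^i$. So multiplication gives a surjection $\fa_j\otimes_S\Omega^i\to\tilde\fa_jW\Omega^i$. It is bijective, because its composite with the projection to the flat $S$-module $\Omega^i$ is injective.

Choose cocycles representing an adapted family in each $M^n$. They define a quasi-isomorphism $G\to C(\cN)$, where $G=\bigoplus_nM^n[-n]$ is a complex of free $\Lambda$-modules with zero differential. We claim that $\Lambda_{rel}\otimes_\Lambda G\to C(\cN_{rel})$ is a quasi-isomorphism too. It suffices to check this for
\begin{equation}\label{quotient}
(\Lambda_{rel}/\Lambda)\otimes_\Lambda G\longrightarrow C(\cN_{rel}/\cN).
\end{equation}
Filter both sides increasingly by the index $j$ of $\tilde\fa_j$. These filtrations are finite in each grade. For $a\in\fa_j$ and a pair $(x,y)\in\cN^r$ of degree $i$, the product $(\tilde ax,0)$ vanishes if $i<r$, equals $a\otimes h(x,y)$ if $i=r$, and lies in a lower step of the filtration if $i>r$. So \eqref{quotient} respects the filtrations. On the $j$-th graded pieces it is obtained by tensoring
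\[
h:S\otimes_\Lambda G\longrightarrow C(\cH)
\]
with $\fa_j$ over $S$. This last map is a quasi-isomorphism of bounded complexes of flat $S$-modules, and the claim follows.

Thus an adapted family of $M^n$ is also a $\Lambda_{rel}$-basis of $\bigoplus_r\HH^n(X_S,\cN^r_{rel})$. In other words, $\cP_{S/R}$ is the display over $\mathcal W_{S/R}$ with the same standard data as $\cP_S$. \qed

\subsection{Proof of Theorem \ref{main}(b)}\label{sec:window}

The ring $A$ is local, because it is $p$-adic and $A/p\to R/p$ has nil kernel. Let $\delta:A\to W(A)$ be the Cartier map, and put $Y_s=\cY\otimes A/p^s$. Pulling back $\cY$ along $A\xrightarrow{\delta}W(A)\to W_m(A/p^s)$ gives liftings of $Y_s$ satisfying (A1) and (A2). So Proposition~\ref{basis} applies to each $Y_s$. Put
\[
Q_r=\varprojlim_s\HH^n(Y_s,\cN^rW\Omega^\bullet_{Y_s/(A/p^s)}),\qquad H=H^n_{\dR}(\cY/A).
\]
The transition maps preserve adapted families, so they are surjective. Hence we can choose elements $f_\mu\in Q_{j_\mu}$ that are adapted for every $s$. They form a basis of $\bigoplus Q_r$ over the ring $\Lambda$ attached to $A$, and both $(\tau f_\mu)$ and $(\sigma f_\mu)$ are bases of $Q_0$ over $W(A)$. Like $A$, the ring $W(A)$ has no $p$-torsion.

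Write $x\mapsto\bar x$ for the projections $Q_0\to H$ and $W(A)\to A$, and write $\Phi=\hat F_0$ for the Frobenius of $Q_0$. For $e\in Q_r$ with $r\geq0$ we have
\begin{equation}\label{frob}
\Phi(\tau e)=\sigma(t^re)=p^r\sigma e.
\end{equation}
The composite $\cN^r\xrightarrow{\tau}W\Omega^\bullet\to\Omega^\bullet$ lands in $\Omega^{\geq r}$ and equals $h$ in degree $r$. So $\overline{\tau e}$ lies in the step $\Fil^rH$ of the Hodge filtration, and its class in $\operatorname{gr}^rH$ is $h(e)$. In particular, the $\overline{\tau f_\mu}$ with $j_\mu\geq r$ form a basis of $\Fil^rH$.

\begin{Lemma}\label{divide}
Let $r\geq0$ and $x\in Q_0$. If $\Phi x\in p^rQ_0$ and $\bar x\in\Fil^rH$, then $x\in\tau(Q_r)$.
\end{Lemma}

\begin{proof}
Write $x=\sum c_\mu\tau f_\mu$. By \eqref{frob}, $\Phi x=\sum p^{j_\mu}F(c_\mu)\sigma f_\mu$. Since $(\sigma f_\mu)$ is a basis, the first hypothesis gives
\begin{equation}\label{expand}
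(x,p^{-r}\Phi x)=\sum_\mu\lambda_\mu\cdot(\tau f_\mu,\sigma f_\mu),\qquad \lambda_\mu=(c_\mu,\,p^{j_\mu-r}Fc_\mu)\in W(A)\times W(A).
\end{equation}
If $j_\mu\geq r$, then $\lambda_\mu\in\Lambda_{r-j_\mu}$ by definition. If $j_\mu<r$, the second hypothesis gives $\bar c_\mu=0$, say $c_\mu=V\xi$. The second entry $\eta$ of $\lambda_\mu$ then satisfies $p^{r-j_\mu}\eta=p\xi$. Cancelling $p$, we get $\lambda_\mu=(p^{r-j_\mu-1}V\eta,\eta)\in\Lambda_{r-j_\mu}$. Hence $x=\tau(\sum\lambda_\mu f_\mu)$.
\end{proof}

As in Definition~\ref{window}, describe the window by a basis $v_\nu\in\Fil^{i_\nu}H$ that splits the Hodge filtration and by the equations $\Phi v_\nu=p^{i_\nu}\sum_\mu a_{\mu\nu}v_\mu$. The map $\delta$ commutes with the Frobenius lifts and is a section of $W(A)\to A$. By (W4), functoriality of the crystalline cohomology of $Y_1$ therefore gives a $\delta$-linear map $\beta:H\to Q_0$ with $\Phi\beta=\beta\Phi$ and $\overline{\beta(v)}=v$.

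By Lemma~\ref{divide}, there are $e_\nu\in Q_{i_\nu}$ with $\tau e_\nu=\beta(v_\nu)$. The $h(e_\nu)$ are the classes of the $v_\nu$ in $\operatorname{gr}H$, so they form a basis. Using \eqref{frob} and cancelling $p^{i_\nu}$, we obtain
\[
\sigma e_\nu=\sum_\mu\delta(a_{\mu\nu})\,\tau e_\mu .
\]
Now pull back along $A/p^s\to R$ for large $s$. The $e_\nu$ become an adapted family for $X/R$. In the resulting normal decomposition of $\cP_R$, the matrix of $\bigoplus\Phi_i$ is the image of $(a_{\mu\nu})$ under $A\xrightarrow{\delta}W(A)\to W(R)$. These are the standard data of the base change of the window. \qed

\subsection{Proof of Theorem \ref{relative}(b)}\label{sec:crystal}

Let $\mathfrak X$ be the versal family over $A=W(k)[[T_1,\dots,T_g]]$. A map from $A$ to a local ring $B$ that kills a power of the maximal ideal lifts to such a map $A\to W_m(B)$, by taking Teichm\"uller representatives of the images of the $T_i$. So the pullback of $\mathfrak X$ to $B$ satisfies (A).

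Fix a map $A\to R$ and an identification of $X$ with the pullback of $\mathfrak X$. Since $A$ is formally smooth, $X$ lifts to $S$. By versality, any two liftings $X'_S$ and $X_S$ are induced by maps $\psi',\psi:A\to S$ that lift the fixed one. (If $S$ is not artinian, first descend the liftings to a finite $W(k)$-subalgebra of $S$ that surjects onto $R$.) In particular, both satisfy (A).

Put $H_S=H^n_{\cris}(X/W(S))$. By \S\ref{sec:rel} and Proposition~\ref{basis}, the map
\begin{equation}\label{embed}
(\tau,\sigma):\HH^n(X_S,\cN^r_{rel})\longrightarrow H_S\times H_S
\end{equation}
is injective. All structure maps are induced by componentwise multiplication and by the second projection. This gives uniqueness, and it remains to show that $X_S$ and $X'_S$ give the same image in \eqref{embed}.

Choose $N$ with $\psi(T_i)^N=0$ for all $i$, and put $A_N=A/(T_1^N,\dots,T_g^N)$. Let $D$ be the $p$-adic completion of the divided power polynomial algebra $A_N\langle z_1,\dots,z_g\rangle$, and let $J=\ker(D\to A_N)$. The ring $D$ is local and has no $p$-torsion. The elements $T_i$ and $z_i$ are nilpotent modulo $p$. So $T_i\mapsto T_i$ and $T_i\mapsto T_i+z_i$ define two maps $A\to D$, along which $\mathfrak X$ pulls back to $p$-adic formal schemes $\cY$ and $\cY'$ that agree modulo $J$. Extend $\psi$ to a divided power map $\rho:D\to S$ by $z_i\mapsto\psi'(T_i)-\psi(T_i)$. Then $\rho$ takes $\cY$ to $X_S$ and $\cY'$ to $X'_S$.

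Form $Q_r$ and $Q'_r$ for $\cY$ and $\cY'$ as in \S\ref{sec:window}, with adapted bases $(f_\mu)$ and $(f'_\nu)$. The crystalline cohomology of the common reduction identifies $Q_0$ with $Q_0'$. This identification is compatible with $\Phi$, with reduction to $D$, and with pullback to $H_S$. Modulo $p^s$, the cohomology of the $r$-th divided power of the crystalline ideal sheaf is computed by the complex $J^{[r-\bullet]}\Omega^\bullet$ of either lifting (\cite{BO78}, Thm.~7.2). By (A1) and (A2), the Hodge-filtered \v Cech--de Rham complex is filtered quasi-isomorphic to its cohomology, and both have flat graded pieces. So the image in de Rham cohomology is $\sum_iJ^{[r-i]}\Fil^i$ for either lifting. Consequently
\begin{equation}\label{transversal}
\Fil^r(\cY')\subset\sum_iJ^{[r-i]}\Fil^i(\cY),
\end{equation}
where $J^{[j]}$ now denotes the $p$-adic closure, and $J^{[j]}=D$ for $j\leq0$.

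Let $f'_\nu$ have grade $r$, and put $x=\tau f'_\nu$. Then $\Phi x=p^r\sigma f'_\nu$, so \eqref{expand} reads
\[
(\tau f'_\nu,\sigma f'_\nu)=\sum_\mu\lambda_\mu\cdot(\tau f_\mu,\sigma f_\mu).
\]
For $j_\mu\geq r$ we have $\lambda_\mu\in\Lambda_{r-j_\mu}$. For $j_\mu<r$, the element $a=\bar c_\mu$ lies in $J^{[r-j_\mu]}$ by \eqref{transversal}. Since $c_\mu-\tilde a\in VW(D)$ and $F\tilde a=0$, the last step in the proof of Lemma~\ref{divide} gives $\lambda_\mu-(\tilde a,0)\in\Lambda_{r-j_\mu}$. In both cases $\rho(\lambda_\mu)\in(\Lambda_{rel})_{r-j_\mu}$.

The pullbacks of the $f'_\nu$ generate the relative display of $X'_S$ over $\Lambda_{rel}$. So its image in \eqref{embed} is contained in the image for $X_S$. By symmetry, the images are equal.

Finally, pullback along a morphism of divided power thickenings preserves adapted families. By \S\ref{sec:rel}, the formation of $\cP_{S/R}$ therefore commutes with base change. All the isomorphisms involved are transitive, because they are determined by their effect on crystalline cohomology. Hence the $\cP_{S/R}$ form a crystal. \qed

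\appendix
\section{Appendix}

We collect the definitions from \cite{Zin02}, \cite{LZ07} and \cite{LZ19} in the form used above, followed by the facts quoted from \cite{LZ04}.

\begin{Def}\label{log}
Let $\fa=\ker(S\to R)$ have divided powers. The divided Witt polynomials give an isomorphism $W(\fa)\cong\fa^{\mathbb N}$ (\cite{Zin02}, 1.4). For $a\in\fa$, let $\tilde a$ correspond to $(a,0,0,\dots)$. These elements form the \emph{logarithmic Teichm\"uller ideal} $\tilde\fa\subset W(S)$. It is functorial for divided power maps, it is killed by $F$, and $W(S)\to S$ maps it bijectively onto $\fa$. Let $\tilde\fa_j\subset\tilde\fa$ correspond to $\fa_j$, and put $\cJ_j=\tilde\fa_j\oplus I_S$. The ideal $\cJ=\cJ_1$ is the kernel of $W(S)\to R$, and it has divided powers (\cite{Zin02}, 2.3). We refer to these data as the \emph{relative Witt frame} $\mathcal W_{S/R}$.
\end{Def}

\begin{Def}\label{display}
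\emph{Standard data} consist of finite projective $W(S)$-modules $L_0,\dots,L_n$ and $F$-linear maps $\Phi_i:L_i\to L=\bigoplus L_j$ whose sum has bijective linearisation. Attach to them the modules
\[
P_r=\bigoplus_{i<r}(\cJ_{r-i}\otimes L_i)\oplus\bigoplus_{i\geq r}L_i\qquad(r\geq0)
\]
and the following maps, described on the $i$-th summand. Here $a,a'\in\tilde\fa$ and $l\in L_i$.
\begin{itemize}
\item $\iota_r:P_{r+1}\to P_r$ sends $(a+V\xi)\otimes l$ to $(a+pV\xi)\otimes l$ for $i<r$. It is multiplication for $i=r$ and the identity for $i>r$.
\item $\alpha_r:\cJ\otimes P_r\to P_{r+1}$ sends $(a'+V\xi')\otimes(a+V\xi)\otimes l$ to $(a'a+V(\xi'\xi))\otimes l$ for $i<r$. It is the identity for $i=r$ and multiplication for $i>r$.
\item $F_r:P_r\to P_0$ sends $(a+V\xi)\otimes l$ to $\xi\Phi_i(l)$ for $i<r$. It is $p^{i-r}\Phi_i$ for $i\geq r$.
\end{itemize}
A \emph{display over $\mathcal W_{S/R}$} is a system $(P_r,\iota_r,\alpha_r,F_r)$ isomorphic to one of this form, and such an isomorphism is a \emph{normal decomposition}. A \emph{display over $R$} is the case $S=R$, in which $\fa=0$ and $\cJ_j=I_R$. The base change of a display is obtained by extending scalars in its standard data.
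\end{Def}

\begin{Def}\label{window}
A \emph{frame} for $R$ is a surjection $A\to R$ whose kernel has divided powers, where $A$ is a $p$-adic ring without $p$-torsion that is equipped with a Frobenius lift $\varphi$. The \emph{Cartier map} $\delta:A\to W(A)$ is the ring section of $W(A)\to A$ with $F\delta=\delta\varphi$.

Let $\cY$ and $n<p$ be as in Theorem~\ref{main}(b). Then $H=H^n_{\cris}(X/A)=H^n_{\dR}(\cY/A)$ has a Hodge filtration with finite free graded pieces, and its crystalline Frobenius satisfies $\Phi(\Fil^iH)\subset p^iH$. The \emph{window} on $H$ (\cite{LZ07}, Thm.~5.5) has the following standard data. Choose a basis $v_\nu\in\Fil^{i_\nu}H$ that splits the Hodge filtration, and put $L_i=\bigoplus_{i_\nu=i}Av_\nu$ and $\Phi_i=p^{-i}\Phi|_{L_i}$. The \emph{base change} of the window (\cite{LZ07}, Cor.~5.6) is the display over $R$ whose standard data are obtained from these by extending scalars along $A\xrightarrow{\delta}W(A)\to W(R)$.
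\end{Def}

In the following facts, $p$ is nilpotent in $R$ and $X$ is smooth over $R$.

\medskip\noindent
\textbf{(W1) Formal properties} (\cite{LZ04}, \S\S1--2). The differential graded $W_m(R)$-algebra $W_m\Omega^\bullet$ is a quotient of $\Omega^\bullet_{W_m\mathcal O_X/W_m(R)}$, with equality for $m=1$. In particular, the kernel of $W_m\Omega^\bullet\to\Omega^\bullet_{X/R}$ is generated by the images of $V$ and $dV$. The sheaves $W_m\Omega^i$ are quasi-coherent on $W_m(X)$ and vanish for $i>\dim X/R$. The map $F$ is multiplicative, and
\[
FV=p,\quad V(Fx\cdot y)=x\cdot Vy,\quad FdV=d,\quad dF=pFd,\quad Vd=p\,dV.
\]

\noindent
\textbf{(W2) \'Etale base change} (\cite{LZ04}, Prop.~1.7 and Appendix). If $B_0\to B$ is an \'etale map of $R$-algebras, then $W_l(B_0)\to W_l(B)$ is \'etale. For any composite $W_l\to W_m$ of Frobenius and restriction maps, one has
\[
W_l(B)\otimes_{W_l(B_0)}W_m\Omega^i_{B_0/R}\xrightarrow{\sim}W_m\Omega^i_{B/R}.
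\]

\noindent
\textbf{(W3) Polynomial algebras} (\cite{LZ04}, Props.~2.5, 2.6 and 2.17). For $B_0=R[T_1,\dots,T_g]$ and $m<\infty$, the complex $W_m\Omega^\bullet_{B_0/R}$ is a direct sum of subcomplexes of $W_m(R)$-modules $W_m\Omega^\bullet(w)$, indexed by weights $w\in\ZZ[1/p]^g_{\geq0}$. The map $F$ multiplies weights by $p$, and $V$ divides them by $p$. For $m=1$ only integral weights occur.
\begin{itemize}
\item[(i)] For integral $w$, the modules $W_m\Omega^i(w)$ have $W_m(R)$-bases compatible with restriction, and $F$ maps the basis of $W_m\Omega^i(w)$ bijectively to that of $W_{m-1}\Omega^i(pw)$.
\item[(ii)] If $w/p$ is not integral, there are submodules $E^i_m(w)$, on which $d$ is injective, with $W_m\Omega^i(w)=E^i_m(w)\oplus dE^{i-1}_m(w)$.
\item[(iii)] If $w$ is not integral, $V$ maps $E^i_{m-1}(pw)$ bijectively onto $E^i_m(w)$.
\end{itemize}
To read this off from \cite{LZ04}, let $p^v$ be the denominator of $w$. Every element of $W_m\Omega^i(w)$ is uniquely a sum of basic Witt differentials $e(\xi,w,\Pi)$, one for each partition $\Pi=(I_0,\dots,I_i)$ of the ordered support of $w$ into intervals of which only $I_0$ may be empty, with $\xi\in V^vW_{m-v}(R)$. The basis in (i) consists of the $e(1,w,\Pi)$, and $Fe(1,w,\Pi)=e(1,pw,\Pi)$. The module $E^i_m(w)$ is spanned by the differentials with $I_0\neq\emptyset$. For these, one has $de(\xi,w,\Pi)=e(\xi,w,(\emptyset,\Pi))$ in case (ii), and $Ve(\xi,pw,\Pi)=e(V\xi,w,\Pi)$ in case (iii).

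\medskip\noindent
\textbf{(W4) Crystalline comparison} (\cite{LZ04}, \S3, in particular Thm.~3.5). There are functorial isomorphisms $H^n_{\cris}(X/W_m(R))\cong\HH^n(X,W_m\Omega^\bullet_{X/R})$, compatible with restriction in $m$. Under them, the crystalline Frobenius is induced by the map that is $p^iF$ in degree $i$.

\end{document}
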